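\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\e}{{\rm e}}
\newcommand{\Val}{{\bf Val}}
\newcommand{\SO}{{\rm SO}(d)}
\newcommand{\inn}{\operatorname{int}}

\begin{document}

\title{Inversion of mean value formulas for general Boolean models with convex grains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hug and Weil showed that the densities of mixed volumes of a stationary Boolean model $Z$ in $\R^d$ determine the intensity and the mean flag measures of the grains, provided that a moment condition holds. They left the non-stationary problem open for $d\ge4$. We prove a uniqueness theorem for every Boolean model with convex grains, without assumptions of stationarity, regularity or higher moments, and with the rotations of one simplex as the only test bodies. On any open set, the local mean mixed volumes of $Z$ carry exactly the same information as the hitting probabilities of convex bodies, and they determine all mean curvature measures of the particle process.

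The proof rests on an inversion formula involving intersections of independent copies of $Z$. In the stationary case it gives a closed expression for the intensity. We also show that, for every $d\ge 4$, the local densities at a single point do not suffice, even under central symmetry, whereas their derivatives up to order $d$ do for smooth models with bounded grains.
\end{abstract}

\section{Introduction}

Let $X$ be a Poisson process on the space $\K^d$ of convex bodies (non-empty compact convex sets) in $\R^d$, $d\ge2$. The union $Z$ of its particles is a {\it Boolean model with convex grains}. Our only standing assumption is that the intensity measure $\Theta$ of $X$ is locally finite. This means that $\K_C:=\{M\in\K^d:M\cap C\ne\emptyset\}$ has finite measure for compact $C$, and then
$$
\mathbb P(Z\cap C=\emptyset)=\e^{-\Theta(\K_C)}.
$$
The method of densities seeks to recover mean values of $X$ from mean values of additive functionals of $Z$; see \cite[Chapters 9 and 11]{SW}. The model is called {\it regular} if
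$$
\Theta=\iint{\bf 1}\{M+x\in\cdot\}\,\eta(x)\,dx\,\Q(dM)
$$
with a continuous function $\eta\ge0$ and a probability measure $\Q$ on the bodies with Steiner point $0$. In the stationary case, $\eta$ is a constant $\gamma>0$, the {\it intensity}.

For stationary and isotropic $Z$, the formulas of Miles and Davy give $\gamma$ in terms of the densities of the intrinsic volumes $V_0,\dots,V_d$. To dispense with isotropy, Weil \cite{W01} used the mixed volumes $V(M[j],K[d-j])$ with a variable test body $K$. Each of them is the total mass of a measure $\Gamma_j(M,K;\cdot)$ on $\R^d$, which extends additively to $Z$ (see Section 2). For regular $Z$, the signed measure $\E\Gamma_j(Z,K;\cdot)$ has a density $\overline V(Z[j],K[d-j];z)$, $z\in\R^d$. Weil's formulas state that $\overline V_d(Z;z)=1-\e^{-\overline V_d(X;z)}$ and, for $j<d$,
\begin{align}\label{weil}
\binom dj\overline V(Z[j],K[d-j];z)&=\e^{-\overline V_d(X;z)}\Bigl(\overline V_{j,d-j}(X,K^*;z)\\
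&\quad+\sum_{k=2}^{d-j}\frac{(-1)^{k-1}}{k!}\sum_{\bf m}\overline V_{{\bf m},d-j}(X,\dots,X,K^*;z)\Bigr).\nonumber
\end{align}
Here $K^*=-K$, the inner sum runs over ${\bf m}\in\{j+1,\dots,d-1\}^k$ with $\sum_i(d-m_i)=d-j$, and the mixed densities of $X$ are given by \eqref{dens} below. For stationary models we drop the argument $z$.

Hug and Weil \cite[Theorem 1]{HW} proved that, for stationary $Z$ with
\begin{equation}\label{moment}
\int V_1(M)^{d-2}\,\Q(dM)<\infty,
\end{equation}
the densities $\overline V(Z[j],K[d-j])$, for all $j$ and all $K\in\K^d$, determine $\gamma$ and the mean flag measures of the grains. For $d\ge4$, condition \eqref{moment} does not follow from local finiteness, as segments of random length show. The theorem is restated in the survey \cite[Theorem 3.27]{HLW}, and we know of no later improvement. For $d=2,3$, H\"orrmann \cite{H} represented $\gamma$ by a series of densities of harmonic intrinsic volumes.

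For regular models, the role of $\gamma$ is taken by
$$
\overline V_0(X;z)=\iint\eta(z-x)\,\Phi_0(M,dx)\,\Q(dM),
$$
where $\Phi_0$ is the Gaussian curvature measure. For $d=2,3$, and under a centredness condition, this value is determined by the densities of $Z$ at $z$; see \cite{GW} and \cite[Section 6]{HW}. The case $d\ge4$ is left open in \cite{HW}.

Our main result covers all Boolean models with convex grains and identifies the information contained in the data. Call $S\in\K^d$ {\it universal} if no non-zero, homogeneous, translation invariant, continuous valuation vanishes on all rotations of $S$. We shall see that almost every simplex is universal.

\begin{theorem}\label{T1}
Let $Z,Z'$ be Boolean models in $\R^d$ with convex grains and intensity measures $\Theta,\Theta'$. Let $U\subset\R^d$ be open and let $S$ be universal. The following assertions are equivalent.
\begin{itemize}
\item[\rm(i)] $\E\Gamma_j(Z,\vartheta S;\cdot)=\E\Gamma_j(Z',\vartheta S;\cdot)$ on $U$, for $j=0,\dots,d$ and $\vartheta\in\SO$.
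\item[\rm(ii)] $\E V_0(Z\cap C)=\E V_0(Z'\cap C)$ for all convex bodies $C\subset U$.
\item[\rm(iii)] $\Theta(\K_C)=\Theta'(\K_C)$ for all convex bodies $C\subset U$.
\item[\rm(iv)] $\int\Psi(M,\cdot)\,\Theta(dM)=\int\Psi(M,\cdot)\,\Theta'(dM)$ on $U$, for every curvature measure $\Psi$ in the sense of Section 2.
\end{itemize}
Moreover, if $Z^{(n)}$ is the intersection of $n$ independent copies of $Z$, then
\begin{equation}\label{inv}
\Theta(\K_C)=\sum_{n=1}^\infty\frac1n\,\E V_0(Z^{(n)}\cap C),\qquad C\in\K^d.
\end{equation}
\end{theorem}

The choice $\Psi=\Phi_0$ shows that the local densities of a regular model on $U$ determine $\overline V_0(X;\cdot)$ almost everywhere on $U$. This holds in every dimension, and no centredness is required. For stationary models we obtain the theorem of Hug and Weil without \eqref{moment}, from fewer data, and with an explicit formula.

\begin{theorem}\label{T2}
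Let $Z$ be a stationary Boolean model with convex grains and let $S$ be universal. The densities $\overline V(Z[j],\vartheta S[d-j])$, $j=0,\dots,d$, $\vartheta\in\SO$, determine $\gamma$ and the mean flag measures $\int\psi_j(M,\cdot)\,\Q(dM)$, $j=1,\dots,d-1$. With $p=\overline V_d(Z)$, we have
\begin{equation}\label{gamma}
\gamma=\sum_{k=1}^d\frac1{k(1-p)^k}\sum_{n=1}^k\binom kn(-p)^{k-n}\,\overline V_0(Z^{(n)}).
\end{equation}
\end{theorem}

In \cite[Section 6]{HW}, the non-stationary question is posed for data at one point, and central symmetry of $\eta$ and of the grains is mentioned as a way to ensure centredness. In this form, the question has a negative answer.

\begin{theorem}\label{T3}
Consider regular Boolean models with $\eta\in C^\infty(\R^d)$ and uniformly bounded grains.
\begin{itemize}
\item[\rm(a)] If $S$ is universal, then $\overline V_0(X;z)$ is determined by the derivatives of orders $0,\dots,j$ at $z$ of the functions $\overline V(Z[j],\vartheta S[d-j];\cdot)$, $j=0,\dots,d$, $\vartheta\in\SO$.
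\item[\rm(b)] For every $d\ge4$ there are two such models $Z_+,Z_-$, with even functions $\eta_\pm$ and centred ellipsoids as grains, for which
$$
\overline V(Z_+[j],K[d-j];0)=\overline V(Z_-[j],K[d-j];0)
$$
for $j=0,\dots,d$ and all $K\in\K^d$, but $\overline V_0(X_+;0)\ne\overline V_0(X_-;0)$.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{T1} has two ingredients. First, the mean values of $Z$ form an exponential series with respect to a product given by intersection, in the spirit of Alesker's product of valuations \cite{A2}. Wegner's theorem on nerves of convex sets \cite{We} allows us to take the logarithm. Second, we expand curvature measures in derivatives of the measures $\Gamma_j$. Like the proof in \cite{HW}, this step depends on Alesker's solution of McMullen's conjecture \cite{A1}.

Section 2 provides the tools. Section 3 treats the stationary case, where the logarithm reduces to a polynomial, and Section 4 contains the proof of Theorem \ref{T1}. Section 5 describes limits of these results, and Theorem \ref{T3} is proved in Section 6.

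\section{Background information}

For convex geometry we refer to \cite{S}. The unit ball is $B^d$, and $d\vartheta$ denotes the Haar probability measure on $\SO$. Valuations are set equal to zero on the empty set, and continuous valuations are extended additively to finite unions of convex bodies.

Let $\Val_j$ be the Banach space of complex, translation invariant, continuous valuations which are homogeneous of degree $j$. By McMullen's decomposition, $\Val_j=\{0\}$ for $j>d$. The group ${\rm GL}(d)$ acts by $(a\varphi)(M)=\varphi(a^{-1}M)$. A vector of a representation is {\it $\SO$-finite} if its $\SO$-orbit spans a finite-dimensional space. We use four known results.
\begin{itemize}
\item[(V1)] Every non-zero ${\rm GL}(d)$-invariant subspace of the even, or of the odd, part of $\Val_j$ is dense in that part. The valuations $V(\cdot\,[j],K[d-j])$, $K\in\K^d$, span a dense subspace of $\Val_j$ \cite{A1}.
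\item[(V2)] Each irreducible representation of $\SO$ occurs at most once in $\Val_j$ \cite{ABS}. (For $d=2$, this follows from McMullen's description of $\Val_{d-1}$.)
\item[(V3)] For $\SO$-finite $\varphi\in\Val_j$ and $K\in\K^d$, the function $a\mapsto\varphi(aK)$ is real analytic on ${\rm GL}(d)$. This follows from (V2), homogeneity and Harish-Chandra's theorem \cite{HC} that the $\SO$-finite vectors of a Banach representation of ${\rm SL}(d,\R)$ with finite multiplicities are analytic.
\item[(V4)] An even element of $\Val_j$ which vanishes on all $j$-dimensional bodies is zero \cite{K}.
\end{itemize}
By (V2), $\Val_j$ has countably many $\SO$-irreducible subspaces $E$. The projection onto $E$ has the form $\pi_E\varphi=\int c_E(\vartheta)\,\vartheta\varphi\,d\vartheta$, where $c_E$ is a {\it polynomial} on $\SO$, that is, a polynomial in the matrix entries.

A {\it curvature measure of degree $j\in\{0,\dots,d\}$} assigns to each $M\in\K^d$ a complex Borel measure $\Psi(M,\cdot)$ concentrated on $M$. We write $\Psi(M,f)$ for the integral of $f$. The assignment is required to be additive, weakly continuous and locally determined (on an open set $A$, the measure depends only on $M\cap A$), and to satisfy
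\begin{equation}\label{cov}
\Psi(tM+x,f)=t^j\,\Psi(M,f(t\cdot{}+x)),\qquad t>0,\ x\in\R^d.
\end{equation}
This is the class studied in \cite{W17,ScW}. It includes the support measures, weighted by a continuous function of the normal vector. By the uniform boundedness principle, the total variation of $\Psi(M,\cdot)$ is bounded when $M$ stays in a bounded set, which justifies the uses of Fubini's theorem below. Rotations act by $(\vartheta\Psi)(M,f)=\Psi(\vartheta^{-1}M,f\circ\vartheta)$. The Radon measure $\Psi(Z,\cdot)$ is defined to agree with $\Psi(Z\cap W,\cdot)$ on $\inn W$, for every $W\in\K^d$.

The number $\Phi_0(M,f)$ is the average, over $u\in S^{d-1}$, of the value of $f$ at the support point of $M$ in direction $u$; this point is unique for almost all $u$. The translative integral formula \cite[Section 6.4]{SW} reads
\begin{align}\label{trans}
&\iint F(x,x-y_2,\dots,x-y_k)\,\Phi_0\Bigl(M_1\cap\bigcap_{i=2}^k(M_i+y_i),dx\Bigr)\,d(y_2,\dots,y_k)\nonumber\\
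&\qquad=\sum_{\substack{0\le m_1,\dots,m_k\le d\\ m_1+\dots+m_k=(k-1)d}}\Phi_{m_1,\dots,m_k}(M_1,\dots,M_k;F).
\end{align}
The mixed measures on the right are non-negative, weakly continuous, symmetric in their arguments and covariant under simultaneous orthogonal maps. In the $i$th place they are curvature measures of degree $m_i$, concentrated on $\partial M_i$ if $m_i<d$. A place with $m_i=d$ splits off as Lebesgue measure on $M_i$. The total masses are denoted by $V_{m_1,\dots,m_k}$; a signed measure on $\K^d$ as an argument indicates integration. We put
$$
\Gamma_j(M,K;\cdot):=\binom dj^{-1}\Phi_{j,d-j}(M,K^*;\cdot\times\R^d).
$$
With $\eta_z:=\eta(z-\cdot)$, the densities in \eqref{weil} are $\overline V_d(X;z)=\int\int_M\eta_z(x)\,dx\,\Q(dM)$ and
\begin{equation}\label{dens}
\overline V_{{\bf m},d-j}(X,\dots,X,K;z)=\int\Phi_{{\bf m},d-j}(M_1,\dots,M_k,K;\eta_z^{\otimes k}\otimes1)\,d\Q^k.
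\end{equation}

Finally, fix $W\in\K^d$ and let $\K(W)$ be the set of convex bodies contained in $W$. For finite signed measures $\mu,\nu$ on $\K(W)$, let $\mu\nu$ be the image of $\mu\otimes\nu$ under intersection, with the disjoint pairs discarded. With the total variation norm, this defines a commutative Banach algebra with unit $1=\delta_W$. Put $\widehat\mu(C):=\mu(\K_C\cap\K(W))$ for $C\in\K(W)$. Then $\widehat{\mu\nu}(C)=\int\widehat\mu(C\cap M)\,\nu(dM)$. Since $\mu^n-\nu^n$ is a multiple of $\mu-\nu$, it follows that
\begin{equation}\label{swap}
\widehat\mu=\widehat\nu\quad\Longrightarrow\quad\widehat{\mu^n}=\widehat{\nu^n}\ \text{ for all }n.
\end{equation}

Let $\Lambda$ be the image of the restriction of $\Theta$ to $\K_W$ under $M\mapsto M\cap W$, and let $\Xi:=1-\e^{-\Lambda}$. For continuous valuations $\varphi$ and $C\in\K(W)$, we have
\begin{equation}\label{basic}
\Theta(\K_C)=\widehat\Lambda(C),\quad\E\varphi(Z\cap W)=\int\varphi\,d\Xi,\quad\E V_0(Z^{(n)}\cap C)=\widehat{\Xi^n}(C).
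\end{equation}
The second equation is the familiar series of \cite[Theorem 9.1.2]{SW} and \cite[Section 3.1]{HLW}. Indeed, let $M_1,\dots,M_N$ be the particles hitting $W$ and put $\zeta=1-\prod_i(1-\delta_{M_i\cap W})$. This random measure has norm at most $2^N$ and mean $\Xi$, and $\varphi(Z\cap W)=\int\varphi\,d\zeta$ by inclusion-exclusion. In the same way, $V_0(Z^{(n)}\cap C)=\widehat{\zeta_1\cdots\zeta_n}(C)$ with independent copies $\zeta_i$ of $\zeta$, which gives the third equation.

\section{The stationary case}

We begin with the test bodies. The term `universal', and the use of analyticity to find such bodies among linear images, are borrowed from Schneider and Schuster \cite{SS}, who considered the spherical harmonic expansion of support functions.

\begin{prop}\label{univ}
{\rm(a)} The convex hull of almost every $(d+1)$-tuple of points in $\R^d$ is universal.

{\rm(b)} If $S$ is universal and $\varphi\in\Val_j$ is $\SO$-finite, then there is a polynomial $g$ on $\SO$ with
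\begin{equation}\label{rep}
\varphi=\int g(\vartheta)\,V(\cdot\,[j],\vartheta S[d-j])\,d\vartheta.
\end{equation}
\end{prop}

\begin{proof}
(a) Choose $\varphi_E\ne0$ in each irreducible subspace $E$ of $\Val_0,\dots,\Val_d$. By triangulation and approximation, a continuous valuation vanishing on all $d$-simplices is zero. Up to translation, every $d$-simplex is the image of a fixed one under a map of positive determinant. Hence (V3) shows that almost every simplex $S$ satisfies $\varphi_E(S)\ne0$ for all $E$. For such $S$, the elements of $\Val_j$ vanishing on all rotations of $S$ form a closed $\SO$-invariant subspace which contains no $E$. By the Peter--Weyl theorem, this subspace is zero.

(b) Let $E\subset\Val_j$ be irreducible. The map $K\mapsto\pi_EV(\cdot\,[j],K[d-j])$ is non-zero by (V1), and its coordinates belong to $\Val_{d-j}$. It is therefore non-zero at some rotation of $S$. Thus the invariant space of all valuations of the form \eqref{rep} meets $E$ non-trivially, and so it contains $E$. Every $\SO$-finite valuation lies in a finite sum of spaces $E$.
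\end{proof}

We now prove Theorem \ref{T2}. Fix $W$ and put $v=\overline V_d(X)$. We evaluate $\widehat{\Lambda^k}(W)=\int V_0(W\cap M_1\cap\dots\cap M_k)\,d\Theta^k$ by \eqref{trans} and split off the particles with index $d$. The result is
$$
\widehat{\Lambda^k}(W)=\sum_{i=0}^k\binom ki v^{k-i}\,b_i(W).
$$
Here $b_0=1$, and $b_i(W)$ is the sum of the terms $V_{m_0,\dots,m_i}(W,\gamma\Q,\dots,\gamma\Q)$ with $m_1,\dots,m_i<d$. These terms are non-negative and bounded by $\Theta(\K_W)^i$. Since $d\ge m_0=\sum_{l=1}^i(d-m_l)\ge i$, we have $b_i=0$ for $i>d$. Hence every real entire function $g$ satisfies
\begin{equation}\label{taylor}
\widehat{g(\Lambda)}(W)=\sum_{i=0}^d\frac{g^{(i)}(v)}{i!}\,b_i(W).
\end{equation}
Let $P$ be the Taylor polynomial of degree $d$ of $-\log(1-s)$ at $s=p=1-\e^{-v}$. The right side of \eqref{taylor} vanishes for $g(t)=t-P(1-\e^{-t})$. By \eqref{basic}, with $Z^{(0)}=\R^d$, this means that
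\begin{equation}\label{finite}
\Theta(\K_W)=-\log(1-p)+\sum_{k=1}^d\frac1{k(1-p)^k}\sum_{n=0}^k\binom kn(-p)^{k-n}\,\E V_0(Z^{(n)}\cap W).
\end{equation}
For $W=rB^d$, all terms are polynomials in $r$ of degree at most $d$, by \eqref{taylor}. Dividing by $V_d(rB^d)$ and letting $r\to\infty$, we get \eqref{gamma}.

For the uniqueness assertion, take $f\in C_c(\inn W)$ with integral one. Then $\overline V(Z[j],K[d-j])=\int\Gamma_j(M,K;f)\,\Xi(dM)$. As a function of $K$, this belongs to $\Val_{d-j}$, so it is determined by its values on the rotations of $S$. By \eqref{trans} and stationarity,
$$
\sum_{j=0}^d\binom dj\overline V(Z[j],K[d-j])=\int\E\Phi_0(Z\cap(K^*+y),f)\,dy=\E V_0(Z\cap K^*).
$$
Thus the data determine $\widehat\Xi$ for every $W$. By \eqref{swap}, \eqref{basic} and \eqref{finite}, they determine
$$
\Theta(\K_{K^*})=\gamma\sum_{j=0}^d\binom dj\int V(M[j],K[d-j])\,\Q(dM),\qquad K\in\K^d.
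$$
Dilating $K$, we obtain each summand, and in particular $\gamma$.

The flag measure $\psi_j(M,\cdot)$ is a measure on the compact space of pairs $(u,L)$, where $L$ is a $(j+1)$-dimensional subspace and $u\in L$ is a unit vector. It is additive, weakly continuous, translation invariant, rotation covariant and homogeneous of degree $j$, and its mass is proportional to $V_j(M)$; see \cite[Section 2]{HW}. Let $h$ be a polynomial in $u$ and in the orthogonal projection onto $L$. Then $M\mapsto\psi_j(M,h)$ is an $\SO$-finite element of $\Val_j$ and has the form \eqref{rep}. We may integrate \eqref{rep} with respect to $\Q$, because $V(M[j],\vartheta S[d-j])\le cV_j(M)$ and $V_j$ is $\Q$-integrable by local finiteness. So $\int\psi_j(M,h)\,\Q(dM)$ is determined. The Stone--Weierstrass theorem completes the proof of Theorem \ref{T2}.

\section{Proof of the general case}

Without stationarity, \eqref{taylor} is lost. The norm of $\Xi$ may also exceed one, so the convergence of the logarithmic series needs an argument. The following estimate provides it.

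\begin{prop}\label{bound}
Let $\Lambda$ be a non-negative measure on $\K(W)$ of total mass $\lambda<\infty$. For every real entire function $g$,
\begin{equation}\label{est}
\bigl|\widehat{g(\Lambda)}(W)\bigr|\le\sum_{i=0}^d\frac{\lambda^i}{i!}\max_{[0,\lambda]}|g^{(i)}|.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\lambda>0$ and that $g$ is a polynomial. The {\it nerve} $\mathcal N$ of bodies $M_1,\dots,M_n$ consists of all $I\subset\{1,\dots,n\}$, including $I=\emptyset$, for which the $M_i$, $i\in I$, have a common point. Wegner \cite{We} proved that $\mathcal N$ is $d$-collapsible. That is, it can be exhausted by repeatedly choosing a member $J$ with $|J|\le d$ which lies in a unique maximal member $J'$, and deleting all members containing $J$. In particular, $\mathcal N$ is a disjoint union of intervals $\{I:J\subset I\subset J'\}$ with $|J|\le d$.

Put $h=\lambda/n$ and $\Delta g(t)=g(t+h)-g(t)$, and consider
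$$
T:=\sum_{I\in\mathcal N}\Delta^{|I|}g(0).
$$
An interval with $|J|=i$ and $|J'|=i+l\le n$ contributes
$$
\Delta^i(1+\Delta)^lg(0)=\Delta^ig(lh),
$$
which is at most $h^i\max_{[0,\lambda]}|g^{(i)}|$ in absolute value. Different intervals have different sets $J$, and $\binom nih^i\le\lambda^i/i!$. Hence $|T|$ is bounded by the right side of \eqref{est}.

Now let $M_1,\dots,M_n$ be independent with distribution $\Lambda/\lambda$. Then
$$
\E T=\sum_{k=0}^{\deg g}\binom nk\Delta^kg(0)\,\lambda^{-k}\,\widehat{\Lambda^k}(W)\longrightarrow\sum_{k=0}^{\deg g}\frac{g^{(k)}(0)}{k!}\,\widehat{\Lambda^k}(W)=\widehat{g(\Lambda)}(W)
$$
as $n\to\infty$.
\end{proof}

We apply this with $W=C$, $\lambda=\Theta(\K_C)$ and $g_N(t)=t-\sum_{n=1}^N(1-\e^{-t})^n/n$. Since $g_N(0)=0$ and $g_N'(t)=(1-\e^{-t})^N$, we obtain from \eqref{basic} that
$$
\Bigl|\Theta(\K_C)-\sum_{n=1}^N\frac1n\,\E V_0(Z^{(n)}\cap C)\Bigr|\le c(d,\lambda)\,N^{d-1}(1-\e^{-\lambda})^N.
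$$
This proves \eqref{inv}.

The obstacle to localization noted in \cite[Section 6]{HW} is that $M\mapsto\Psi(M,f)$ is not translation invariant, so that (V1) does not apply to it. However, the first non-vanishing moments of $\Psi$ are translation invariant, and they can be removed one order at a time. A passage of this kind, from curvature measures of total mass zero to valuations of the next higher degree, is used by Schuhmacher and Wannerer \cite{ScW}.

\begin{prop}\label{expand}
Let $S$ be universal and let $\Psi$ be an $\SO$-finite curvature measure of degree $j$. There are polynomials $g_\beta$ on $\SO$, indexed by the multi-indices $\beta$ with $|\beta|\le d-j$, such that
\begin{equation}\label{exp}
\Psi(M,f)=\sum_{|\beta|\le d-j}\int g_\beta(\vartheta)\,\Gamma_{j+|\beta|}(M,\vartheta S;\partial^\beta f)\,d\vartheta
\end{equation}
for all $M\in\K^d$ and $f\in C^\infty(\R^d)$.
\end{prop}

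\begin{proof}
Let $R_r(M,f)$ be $\Psi(M,f)$ minus the terms on the right of \eqref{exp} with $|\beta|<r$. We choose the $g_\beta$ recursively so that $R_r(M,\cdot)$ vanishes on polynomials of degree less than $r$. For $r=0$, nothing is required. Suppose that this has been achieved for some $r$.

By the chain rule, each term of $R_r$ satisfies \eqref{cov} with the same exponent $j$. For $|\beta|=r$, consider the continuous valuation
$$
\varphi_\beta(M):=R_r(M,x^\beta)/\beta!.
$$
As a polynomial in $x$, the difference $(tx+y)^\beta-t^rx^\beta$ has degree less than $r$. Hence $\varphi_\beta(tM+y)=t^{j+r}\varphi_\beta(M)$, that is, $\varphi_\beta\in\Val_{j+r}$. Moreover, $\varphi_\beta$ is a finite sum of valuations $\Psi'(\cdot,P)$, where $P$ is a polynomial and $\Psi'$ is an $\SO$-finite curvature measure. Since $\Psi'(\vartheta^{-1}M,P)=(\vartheta\Psi')(M,P\circ\vartheta^{-1})$, the valuation $\varphi_\beta$ is $\SO$-finite.

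If $j+r\le d$, we choose $g_\beta$ to represent $\varphi_\beta$ as in \eqref{rep}. The new terms vanish on polynomials of degree less than $r$, and their sum takes the value $\beta!\,\varphi_\beta(M)$ on $x^\beta$. Thus $R_{r+1}$ has the required property. If $j+r>d$, then $\varphi_\beta=0$, and $R_{r+1}=R_r$ has it as well.

Consequently, $R_{d-j+1}(M,\cdot)$ is a compactly supported distribution which annihilates all polynomials. It is therefore zero.
\end{proof}

\begin{prop}\label{equiv}
Let $S$ be universal, let $W\in\K^d$ have interior points, and let $\mu$ be a finite signed measure on $\K(W)$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\int\Gamma_j(M,\vartheta S;\cdot)\,\mu(dM)=0$ on $\inn W$, for all $j$ and $\vartheta$.
\item[\rm(b)] $\int\Psi(M,\cdot)\,\mu(dM)=0$ on $\inn W$, for every curvature measure $\Psi$.
\item[\rm(c)] $\widehat\mu(C)=0$ for all convex bodies $C\subset\inn W$.
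\end{itemize}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). Let $f\in C_c^\infty(\inn W)$. If $\Psi$ is $\SO$-finite, then \eqref{exp} gives $\int\Psi(M,f)\,\mu(dM)=0$. For arbitrary $\Psi$ and a polynomial $g$, the curvature measure $\int g(\vartheta)\,\vartheta\Psi\,d\vartheta$ is $\SO$-finite. So the continuous function $\vartheta\mapsto\int(\vartheta\Psi)(M,f)\,\mu(dM)$ is orthogonal to all polynomials, and hence it vanishes.

(b)$\Rightarrow$(c). Let $C+\varepsilon B^d\subset\inn W$, let $h$ be continuous with support in $\varepsilon B^d$, and put $F(x,x')=h(x-x')$. By \eqref{trans},
$$
\int h(y)\,\widehat\mu(C+y)\,dy=\sum_{j=0}^d\int\Phi_{j,d-j}(M,C;F)\,\mu(dM).
$$
On $W\times C$, the function $F$ vanishes unless $x\in C+\varepsilon B^d$. It is thus a uniform limit of finite sums of products $f\otimes f'$, with $f\in C_c(\inn W)$ and $f'$ continuous. For fixed $f'$, the map $(M,f)\mapsto\Phi_{j,d-j}(M,C;f\otimes f')$ is a curvature measure, so the right side is zero. Hence $\widehat\mu(C+y)=0$ for almost all $y\in\varepsilon B^d$.

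Applying this to $C+n^{-1}B^d$ for large $n$, we find $y_n\in n^{-1}B^d$ such that $\widehat\mu(C+n^{-1}B^d+y_n)=0$. These bodies contain $C$ and converge to $C$. Dominated convergence yields $\widehat\mu(C)=0$.

(c)$\Rightarrow$(a). We first show that every finite signed measure $\nu$ on $\K(W)$ with $\widehat\nu=0$ satisfies
\begin{equation}\label{gauss}
\int\Phi_0(M,f)\,\nu(dM)=0,\qquad f\in C(W).
\end{equation}
If $g$ is a convex function on $\R^d$ with $a\le g\le b$ on $W$, then
$$
\int\min_Mg\ \nu(dM)=b\,\widehat\nu(W)-\int_a^b\widehat\nu(W\cap\{g\le s\})\,ds=0.
$$
Hence, for convex $f$, $u\in S^{d-1}$ and $\varepsilon>0$, the quotient
$$
\frac1\varepsilon\Bigl(\min_M\bigl(\langle u,\cdot\rangle+\varepsilon f\bigr)-\min_M\langle u,\cdot\rangle\Bigr)
$$
has $\nu$-integral zero. It lies between $f(x_\varepsilon)$ and $f(x_0)$, where $x_\varepsilon$ and $x_0$ are points at which the two minima are attained. If $x_0$ is unique, then $x_\varepsilon\to x_0$ as $\varepsilon\to0$. Averaging over $u$ and using dominated convergence, we get \eqref{gauss} for convex $f$. Differences of convex functions are dense in $C(W)$, so \eqref{gauss} follows.

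Now let $f\in C_c(\inn W)$, and choose a convex body $W'\subset\inn W$ whose interior contains the support of $f$. Let $K\in\K^d$. By (c), we can apply \eqref{gauss} to $\nu=\mu\,\delta_{W'\cap(K^*+y)}$, where $\delta_\emptyset:=0$. Since $\Phi_0$ is locally determined, this gives
$$
\int\Phi_0(M\cap(K^*+y),f)\,\mu(dM)=0,\qquad y\in\R^d.
$$
Integration over $y$ yields $\sum_j\binom dj\int\Gamma_j(M,K;f)\,\mu(dM)=0$. The summands have different degrees of homogeneity in $K$, so each of them vanishes.
\end{proof}

To complete the proof of Theorem \ref{T1}, let $W$ range over the convex bodies in $U$ with interior points. Their interiors cover $U$, and every convex body in $U$ lies in one of these interiors. In view of \eqref{basic}, Proposition \ref{equiv} with $\mu=\Xi-\Xi'$ shows that (i) and (ii) are equivalent. With $\mu=\Lambda-\Lambda'$, it shows that (iii) and (iv) are equivalent.

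If (ii) holds, then $\widehat\Xi=\widehat{\Xi'}$ for every $W$. By \eqref{swap}, the series \eqref{inv} for $Z$ and $Z'$ then agree term by term, which gives (iii). Conversely, (iii) says that $\widehat\Lambda=\widehat{\Lambda'}$, and (ii) follows from \eqref{swap} and the exponential series.

\section{Remarks}

\noindent{\bf 1.} In Section 3, valuation theory entered only to reduce the family of test bodies and to obtain the flag measures. If all test bodies are admitted, the determination of $\gamma$ needs neither Alesker's theorem nor flag representations of mixed functionals. We also note that Proposition \ref{univ} does not exhibit a particular universal simplex.

\medskip\noindent{\bf 2.} The orbit of $S$ in Theorem \ref{T2} cannot be replaced by finitely many bodies $K_1,\dots,K_N$. Take $N+2$ centred segments with different directions. Their support functions are linearly independent. Hence they carry a signed measure $\sigma$ of total mass zero such that $V_{1,d-1}(\sigma,K_i^*)=0$ for all $i$, while $V_{1,d-1}(\sigma,M)\ne0$ for some body $M$ with Steiner point $0$. Put $A=\delta_M+|\sigma|$ and $b=V_{1,d-1}(\sigma,A)$. After a dilation of $M$, we have $b\ne0$. Define two stationary models by
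$$
\gamma_\pm\Q_\pm=A\pm\sigma+(|b|\pm b)\,\delta_{\{0\}}.
$$
Segments contribute to \eqref{weil} only in places with index $0$ or $1$. So the data agree for $j\ge1$. For $j=0$, the terms $\pm b$ from $k=1$ and $\mp b$ from $k=2$ cancel. Yet $\gamma_+-\gamma_-=2b$.

\medskip\noindent{\bf 3.} For regular models, $\eta$ itself is not determined, even if $U=\R^d$. Let $P_r=[-r,r]\times[-1,1]^{d-1}$. The boxes $P_2+e_1$ and $P_2-e_1$ have union $P_3$ and intersection $P_1$. By the additivity of $V_0$, assertion (iii) of Theorem \ref{T1} holds for the models given by
$$
\bigl(\eta,\ \tfrac12(\delta_{P_1}+\delta_{P_3})\bigr)\qquad\text{and}\qquad\bigl(\tfrac12(\eta(\cdot+e_1)+\eta(\cdot-e_1)),\ \delta_{P_2}\bigr).
$$

\section{Non-stationary Boolean models at a single point}

We first prove Theorem \ref{T3}(a). For a curvature measure $\Psi$, the function $\overline\Psi(X;z):=\int\Psi(M,\eta_z)\,\Q(dM)$ is smooth. Let $X,X'$ have the same data at $z$. We show, by downward induction on $j$, that $\overline\Psi(X;\cdot)$ and $\overline\Psi(X';\cdot)$ agree to order $j$ at $z$ whenever $\Psi$ has degree $j$. The case $\Psi=\Phi_0$ is the assertion.

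Assume the claim for all degrees above $j$. A derivative of order at most $j$ of a mixed density \eqref{dens} with $k\ge2$ is a sum of integrals of the same form, with weights $(\partial^{\beta_i}\eta)(z-\cdot)$, where $|\beta_i|\le j<m_i$. In the $i$th place, the integrand is a curvature measure of degree $m_i$. So we may replace $(\eta,\Q)$ by $(\eta',\Q')$ in one place after the other. By \eqref{weil}, or by the volume formula if $j=d$, the claim now holds for $\Psi=\Gamma_j(\cdot,\vartheta S;\cdot)$. For $\SO$-finite $\Psi$ it follows from \eqref{exp} with $f=\eta_z$, because the term of degree $j+|\beta|$ is differentiated at most $j+|\beta|$ times. The averaging argument in the proof of Proposition \ref{equiv} extends it to all $\Psi$. This proves (a).

The counterexample in part (b) is based on a weight on the sphere which no test body detects, but which interacts with a second weight. A {\it weighted body} is a pair $(M,w)$ with a continuous function $w$, and $M$ is identified with $(M,1)$. We put
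$$
V_{m_1,\dots,m_k}((M_1,w_1),\dots,(M_k,w_k)):=\Phi_{m_1,\dots,m_k}(M_1,\dots,M_k;w_1\otimes\dots\otimes w_k)
$$
and extend this multilinearly to signed mixtures.

\begin{prop}\label{ball}
For $d\ge4$, there are even real polynomials $g,h$ with mean zero on $S^{d-1}$ such that $V_{2,d-2}(K,(B^d,g))=0$ for all $K\in\K^d$, whereas
$$
b:=V_{2,d-2}((B^d,h),(B^d,g))\ne0.
$$
\end{prop}

\begin{proof}
Let $g$ be any even polynomial with mean zero. Then $\varphi(K)=V_{2,d-2}(K,(B^d,g))$ defines an even element of $\Val_2$. Let $K$ be a two-dimensional body in a plane $L$ through $0$. By \eqref{trans}, $\varphi(K)$ is the coefficient of $r^2$ in the polynomial $\int\Phi_0(B^d\cap(rK+y),g)\,dy$. Dividing by $r^2$ and letting $r\to\infty$, we get
$$
\varphi(K)=V_2(K)\int_{L^\perp}\Phi_0(B^d\cap(L+y),g)\,dy.
$$
For $\|y\|<1$, the integrand is the average of $g$ over the circle $S^{d-1}\cap(L+y)$. In terms of $y$ and the angle $t$ on this circle, spherical Lebesgue measure is $dy\,dt$ (Archimedes' theorem). Thus $\varphi(K)=0$, and $\varphi=0$ by (V4).

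Next we compute the distribution of the angle between $u$ and $v$ under the measure $\xi=\Phi_{2,d-2}(B^d,B^d;\cdot)$ on $S^{d-1}\times S^{d-1}$. Fix $r,s>0$ and a unit vector $w$. Consider those $y$ for which the support point $x$ of $rB^d\cap(sB^d+y)$ in direction $w$ lies on both spheres. Then $x=ru$ and $x-y=sv$, with $w$ in the positive hull of $u$ and $v$, apart from a null set of $y$. Up to null sets, these configurations are parametrized bijectively by
$$
u=w\cos\alpha+e\sin\alpha,\qquad v=w\cos\alpha'-e\sin\alpha',
$$
where $e\in S^{d-1}\cap w^\perp$, $\alpha,\alpha'>0$ and $\alpha+\alpha'<\pi$. From $y=ru-sv$ we find, in cylindrical coordinates,
$$
dy=rs\sin(\alpha+\alpha')\,(r\sin\alpha+s\sin\alpha')^{d-2}\,d\alpha\,d\alpha'\,de.
$$
We average over $w$ and compare the coefficients of $r^2s^{d-2}$ in \eqref{trans}. It follows that the set $N_\varepsilon$ of pairs $(u,v)$ with angle greater than $\pi-\varepsilon$ satisfies
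\begin{equation}\label{angle}
\xi(N_\varepsilon)=c_1\iint\limits_{\substack{\alpha,\alpha'>0\\ \pi-\varepsilon<\alpha+\alpha'<\pi}}\sin(\alpha+\alpha')\sin\alpha\,\sin^{d-3}\alpha'\,d\alpha\,d\alpha'\ge c_2\,\varepsilon^2
\end{equation}
for small $\varepsilon$, with constants $c_1,c_2>0$.

Suppose that $\xi(h\otimes g)=0$ for all even polynomials $g,h$ with mean zero. The marginals of $\xi$ are uniform. Therefore the sum of the four images of $\xi$ under $(u,v)\mapsto(\pm u,\pm v)$ is a multiple of the uniform measure on $S^{d-1}\times S^{d-1}$. As $\xi\ge0$, this implies $\xi(N_\varepsilon)=O(\varepsilon^{d-1})$, which contradicts \eqref{angle} for $d\ge4$.
\end{proof}

Fix $g,h$ and $b$ as in the proposition. The valuation $\varphi=V_{2,d-2}((B^d,h),\cdot)$ is an even, $\SO$-finite element of $\Val_{d-2}$. By (V1), the valuations $V_{2,d-2}(M,\cdot)$, with $M$ a centred ellipsoid, span a dense subspace of the even part of $\Val_{d-2}$. Let $\pi$ be a finite sum of projections $\pi_E$ with $\pi\varphi=\varphi$. Since $\pi$ has finite rank, $\varphi$ is the image under $\pi$ of an element of that span. Taking real parts, we find a finite signed measure $\sigma$ on a bounded set of centred ellipsoids with $\varphi=V_{2,d-2}(\sigma,\cdot)$.

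We replace $\sigma$ by a linear combination of $d+1$ small dilates of it, with coefficients from a Vandermonde system. In this way we keep $\varphi$ and arrange that the ellipsoids lie in $B^d$ and that $\sigma$ annihilates all continuous functionals which are homogeneous of a degree in $\{0,\dots,d\}\setminus\{2\}$. Similarly, let $\tau$ be a signed measure of total mass $b$, carried by finitely many centred balls in $B^d$, which annihilates the degrees $1,\dots,d$.

The mixture $D:=(B^d,h)-\sigma$ satisfies
\begin{equation}\label{D}
V_{2,d-2}(D,K)=0,\quad V_{2,d-1,d-1}(D,K,K')=0,\quad V_{2,d-2}(D,(B^d,g))=b
\end{equation}
for all $K,K'\in\K^d$. The first equation holds by the choice of $\sigma$, and the third by Proposition \ref{ball}. The second follows from the first, since \eqref{trans} implies
\begin{align*}
\int V_{2,d-2}(D,K\cap(K'+y))\,dy&=V_{2,d-1,d-1}(D,K,K')+V_{2,d-2}(D,K)V_d(K')\\
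&\quad+V_{2,d-2}(D,K')V_d(K).
\end{align*}

Now let $r_i=i+1$, $i=1,\dots,d$, and choose $a_1,a_2\in C_c^\infty((1,\infty))$ with
$$
\sum_{i=1}^da_1(r_i)\,r_i^m={\bf 1}\{m=d-2\},\qquad\sum_{i=1}^da_2(r_i)\,r_i^m={\bf 1}\{m=2\}
$$
for $m=0,\dots,d-1$. For $r\ge0$ and $u\in S^{d-1}$, define
\begin{align*}
\eta_\pm(ru)&=c+a_1(r)g(u)\pm a_2(r)h(u),\\
\Q_\pm&=\sum_{i=1}^d\delta_{r_iB^d}+\frac1c\bigl(|\sigma|+|\tau|\pm(\tau-\sigma)\bigr),
\end{align*}
where $c$ is so large that $\eta_\pm>0$. The functions $\eta_\pm$ are smooth, even and equal to $c$ on $B^d$. The measures $\Q_\pm$ are non-negative and finite. They become probability measures if their masses are moved into $\eta_\pm$, which does not change the models.

The value $\overline V_d(X_\pm;0)$ does not depend on the sign, because $h$ has mean zero and $\sigma,\tau$ annihilate the volume. By homogeneity, in a place of \eqref{dens} with index $m<d$, and for $z=0$, the process $X_\pm$ acts as the mixture
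$$
A+{\bf 1}\{m=d-2\}\,(B^d,g)\pm{\bf 1}\{m=2\}\,D\pm{\bf 1}\{m=0\}\,\tau,
$$
where $A=c\sum_i\delta_{r_iB^d}+|\sigma|+|\tau|$ consists of unweighted bodies. In particular,
$$
\overline V_0(X_+;0)-\overline V_0(X_-;0)=2b\ne0.
$$

It remains to compare the right sides of \eqref{weil}, where for $j=0$ we omit the factor $V_d(K)$. The sign enters only through the indices $0$ and $2$. Up to order, the index vectors ${\bf m}$ containing one of them are
$$
(2)\ \text{ for }j=2,\qquad(2,d-1)\ \text{ for }j=1,
$$
$$
(0),\ (2,d-2),\ (2,d-1,d-1)\ \text{ for }j=0.
$$
Since $d\ge4$, a place with index $d-1$ is occupied by $A$ alone. By \eqref{D}, the terms belonging to $(2)$, $(2,d-1)$ and $(2,d-1,d-1)$ do not depend on the sign. The sign-dependent part of the term $(0)$ is $\pm b$. For $d>4$, the two orderings of $(2,d-2)$, each with coefficient $-\frac12$, have the sign-dependent part
$$
\mp V_{2,d-2}(D,A+(B^d,g))=\mp b.
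$$
For $d=4$, the single term $(2,2)$ gives the same value by bilinearity and symmetry. The two contributions cancel. Hence all densities of $Z_+$ and $Z_-$ agree at $0$, and Theorem \ref{T3} is proved.

\end{document}
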